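\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathfrak X}
\newcommand{\Xe}{\mathfrak X_{ex}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SDiff}{SDiff}

\title{Helicity uniqueness beyond regular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
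Consider a $C^1$ functional on the exact divergence-free vector fields of a closed three-manifold, invariant under volume-preserving diffeomorphisms. We show that it is a function of the helicity as soon as the kernel of its derivative at each smooth field has a continuous curl. Only the part of this curl transverse to the field needs to be continuous. The result holds in every $C^k$ topology, $1\le k\le\infty$. It contains the known uniqueness theorems for $k=1$ and $k\ge4$, settles the open cases $k=2,3$, and determines the regular Casimirs on manifolds with arbitrary homology. For invariants that do not depend on the volume form, we prove uniqueness with no assumption at all on the kernel. The proofs rest on the reconnection of vortex tubes and on the fact, established here, that a $C^\infty$-generic divergence-free field has no nonconstant $C^1$ first integral.
\end{abstract}

\section{Introduction}

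Throughout, $M$ is a closed, connected, oriented Riemannian three-manifold with volume form $\mu$. The velocity $v$ of an ideal fluid in $M$ solves the Euler equations
$$
\partial_tv+\nabla_vv=-\nabla p,\qquad \Div v=0,
$$
and the fluid carries along its vorticity $w=\curl v$, which is defined by $i_w\mu=dv^\flat$. Hence any functional of $w$ that is unchanged by volume-preserving diffeomorphisms is a conserved quantity. The classical example, due to Woltjer, Moreau and Moffatt \cite{Wo,Mor,Mof}, is the \emph{helicity}
$$
\HH(w)=\int_M\alpha\wedge d\alpha,\qquad d\alpha=i_w\mu .
$$
It is defined on the space $\Xe^k$ of \emph{exact} fields of class $C^k$, those for which $i_w\mu$ is an exact form. We write $\Xe=\Xe^\infty$. We denote by $\Diff_0(M)$ the group of smooth diffeomorphisms isotopic to the identity, and by $\SDiff_0(M)$ its volume-preserving counterpart.

Arnold and Khesin \cite[Section I.9]{AK} conjectured that helicity is the only integral invariant. This has been proved for \emph{regular integral invariants}, that is, for invariant $C^1$ functionals $\F$ on $\Xe^k$ such that
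\begin{equation}\label{eq:K}
D\F_w(u)=\int_MK(w)\cdot u\,\mu
\end{equation}
with a continuous map $K:\Xe^k\to\Xe^k$. Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT} treated $k=1$, building on work of Kudryavtseva \cite{Ku14,Ku16}. Khesin, Peralta-Salas and Yang \cite{KPY} treated $4\le k\le\infty$. The class of functionals changes with $k$, so these results do not imply one another. The cases $k=2,3$ were left open in \cite{KPY} and, to our knowledge, have remained so.

For an arbitrary $C^1$ functional and a smooth field $w$, formula \eqref{eq:K} holds for smooth $u$ with a \emph{distributional} vector field $K(w)$, whose curl is uniquely determined. Our main result is the following.

\begin{theorem}\label{T:main}
Let $1\le k\le\infty$, and let $\F$ be a $C^1$ functional on $\Xe^k$ invariant under $\SDiff_0(M)$. Suppose that for each smooth $w$ the distribution
$$
\curl K(w)\times w
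$$
is a continuous vector field. Then $\F=f\circ\HH$ for some $f\in C^1(\R)$.
\end{theorem}

The hypothesis is necessary, because $\curl K(w)\times w=0$ for functions of the helicity. It holds whenever $K(w)$ is of class $C^1$. So Theorem~\ref{T:main} applies to regular integral invariants for all $k\ge1$. For $k=\infty$ it replaces a smooth kernel that varies continuously in the $C^\infty$ topology by a $C^1$ kernel, with no assumption on its dependence on $w$ beyond $\F\in C^1$.

Many invariants of interest involve only the vortex lines and the flux they carry, and not the volume form. They are functionals of the $2$-form $i_w\mu$ that are invariant under all of $\Diff_0(M)$. For these no hypothesis is needed.

\begin{theorem}\label{T:diff}
Every $C^1$ functional on the space of smooth exact $2$-forms on $M$ that is invariant under $\Diff_0(M)$ is a $C^1$ function of the helicity.
\end{theorem}

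The closest earlier result is that of \cite{Ku16}, where $\curl K(w)$ is required to be continuous and to depend continuously on $w$ in the $C^1$ topology. That result is local and allows $M$ to have a boundary. Our proof, in contrast, uses that $\F$ is defined on all exact forms, including very degenerate ones. Invariants that are continuous on the nonvanishing fields and independent of helicity are studied by Cardona, Chaidez and Torres de Lizaur \cite{CCT}.

The earlier proofs reach an identity $\curl K(w)=g\,w$, where $g$ is a first integral of $w$, and then show by small perturbations that $g$ is constant. In our setting $g$ is only a distribution. Even continuous first integrals survive $C^\infty$-small perturbations, because of KAM tori. We therefore make a large perturbation, which cuts a piece out of a vortex tube and closes it into a ring. This leaves $\F$ unchanged, and on the ring $g$ is constant by symmetry. The use of symmetries to constrain the kernel goes back to \cite{Ku14,Ku16}. Modifying a field inside a flow box is the familiar technique of plugs; see \cite{ES} for a recent application to helicity.

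Theorem~\ref{T:main} is reduced to Theorem~\ref{T:diff} by a statement of independent interest. Let $\X$ be the space of smooth divergence-free fields, with the $C^\infty$ topology. Let $\lambda(w)=[i_w\mu]\in H^2(M,\R)$ be the rotation class of $w$, and put $\X_\ell=\lambda^{-1}(\ell)$, so that $\X_0=\Xe$.

\begin{theorem}\label{T:generic}
For every $\ell\in H^2(M,\R)$, the fields without nonconstant $C^1$ first integrals form a residual subset of $\X_\ell$.
\end{theorem}

A question of this type is raised at the end of \cite{EPT}. Cardona \cite{Ca} proved the corresponding statement for smooth first integrals. For $C^1$ integrals Sard's theorem fails, and we use recurrence in its place.

The description of Casimirs in \cite{KPY} assumes $H_1(M,\R)=0$. We can remove this restriction. Call an invariant \emph{weakly regular} if it satisfies the hypothesis of Theorem~\ref{T:main} (see Definition~\ref{D:weak}).

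\begin{corollary}\label{C:coad}
On any $M$, the weakly regular Casimirs on the dual Lie algebra $\X^*=\Omega^1(M)/d\Omega^0(M)$ are exactly the $C^1$ functions of the helicity.
\end{corollary}

\begin{corollary}\label{C:ad}
If $H_1(M,\R)\ne0$, the weakly regular invariants of the adjoint action of $\SDiff_0(M)$ on $\X$ are exactly the $C^1$ functions of the rotation class.
\end{corollary}

The hypothesis of Theorem~\ref{T:main} cannot simply be dropped. One always has $\curl K(w)\times w=\nabla J$ for a distribution $J$, and the hypothesis says that $J\in C^1$. We give a counterexample in which $J$ is a measure. We do not settle the whole range in between.

Section~\ref{S:main} sets up the notation and derives Theorems~\ref{T:main} and~\ref{T:diff} from Theorem~\ref{T:generic} and Proposition~\ref{P:key}. That proposition is proved in Section~\ref{S:kernel}, and Theorem~\ref{T:generic} in Section~\ref{S:generic}. Section~\ref{S:cor} contains the proofs of the corollaries, and Section~\ref{S:sharp} examines the regularity hypothesis.

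\section{Weakly regular invariants and proof of the main theorem}\label{S:main}

A functional on a Fr\'echet space, or on an affine space modelled on one, is called $C^1$ if it is continuous and its directional derivatives $D\F_x(u)$ exist and are jointly continuous in $(x,u)$. Then $D\F_x$ is linear and the chain rule holds \cite[Section I.3]{Ha}. Continuous Fr\'echet differentiability on $\Xe^k$ implies this property, both for $\F$ and for its restriction to $\Xe$.

We treat the adjoint and coadjoint actions together. Let $\A$ be one of the following spaces, with the $C^\infty$ topology:
\begin{itemize}
\item[(a)] the space $\X^*=\Omega^1(M)/d\Omega^0(M)$;
\item[(b)] the affine space of closed $2$-forms in a class $\ell$, identified with $\X_\ell$ by $w\mapsto i_w\mu$.
\end{itemize}
An element $\xi\in\A$ has a closed $2$-form $\omega_\xi$, equal to $d\alpha$ if $\xi=[\alpha]$ in case (a) and to $\xi$ itself in case (b). It also has a field $w_\xi$, given by $i_{w_\xi}\mu=\omega_\xi$. For a $1$-form $a$, we write $\xi+a$ for $[\alpha+a]$ in case (a) and for $\xi+da$ in case (b). Smooth maps homotopic to the identity act on $\A$ by pullback, and $\phi^*(\xi+a)=\phi^*\xi+\phi^*a$. By Cartan's formula, a vector field $v$ moves $\xi$ in the direction of the $1$-form $i_v\omega_\xi$.

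For a $C^1$ functional $\F$ on $\A$, put
$$
\langle Z_\xi,a\rangle=\frac{d}{dt}\Big|_{t=0}\F(\xi+ta).
$$
This is jointly continuous in $(\xi,a)$ and vanishes for exact $a$. We regard $Z_\xi$ as a distributional vector field, a smooth field $u$ being paired with $1$-forms by $\langle u,a\rangle=\int_Ma(u)\,\mu$. In particular $\langle w_\xi,a\rangle=\int_Ma\wedge\omega_\xi$. On $\Xe$ we have $Z=\curl K$. On $\X^*$, the field $Z$ is the variational derivative of $\F$ with respect to the velocity.

\begin{definition}\label{D:weak}
A $C^1$ functional on $\A$ is a \emph{weakly regular invariant} if it is invariant under $\SDiff_0(M)$ and $Z_\xi\times w_\xi$ is a continuous vector field for every $\xi\in\A$. A $C^1$ functional on $\X$ is a weakly regular invariant if its restriction to each $\X_\ell$ is one.
\end{definition}

The first step is the computation of \cite{EPT,KPY}, read in the sense of distributions.

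\begin{proposition}\label{P:J}
If a $C^1$ functional on $\A$ is invariant under $\SDiff_0(M)$, then for each $\xi$ there is a distribution $J_\xi$ with $Z_\xi\times w_\xi=\nabla J_\xi$ and $w_\xi\cdot\nabla J_\xi=0$.
\end{proposition}

\begin{proof}
For any smooth field $v$ with flow $\phi_t$ we have $i_v\omega_\xi=(w_\xi\times v)^\flat$. Therefore
\begin{equation}\label{eq:inf}
\frac d{dt}\Big|_{t=0}\F(\phi_t^*\xi)=\langle Z_\xi,i_v\omega_\xi\rangle=\langle Z_\xi\times w_\xi,v^\flat\rangle .
\end{equation}
This vanishes when $\Div v=0$. By the Hodge decomposition $Z_\xi\times w_\xi$ is a gradient, and it is orthogonal to $w_\xi$.
\end{proof}

\begin{proposition}\label{P:upgrade}
A weakly regular invariant on $\A$ is invariant under $\Diff_0(M)$.
\end{proposition}

\begin{proof}
The gradient of $J_\xi$ is continuous, so $J_\xi$ is a $C^1$ first integral of $w_\xi$. By Theorem~\ref{T:generic} it is constant for a dense set of $\xi\in\A$. (In case (a), nearby exact $2$-forms have nearby primitives.) For these $\xi$ we get $\langle Z_\xi,i_v\omega_\xi\rangle=0$ for all smooth fields $v$. By joint continuity this holds for every $\xi$. Hence $\F(\phi_t^*\xi)$ is constant along any isotopy $\phi_t$.
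\end{proof}

The heart of the paper is the next statement, in which nothing is assumed about the distribution $Z_\xi$.

\begin{proposition}\label{P:key}
Let $\F$ be a $C^1$ functional on $\A$ invariant under $\Diff_0(M)$. For every $\xi$ with $w_\xi\not\equiv0$ there is a number $c(\xi)$ such that $Z_\xi=c(\xi)\,w_\xi$.
\end{proposition}

We postpone its proof to Section~\ref{S:kernel}. To integrate this identity we adapt the argument of \cite{KPY} on the level sets of the helicity. On $\X^*$ we write $\HH([\alpha])=\int_M\alpha\wedge d\alpha$.

\begin{proposition}\label{P:int}
A $C^1$ functional on $\X^*$ invariant under $\Diff_0(M)$ equals $f\circ\HH$ for some $f\in C^1(\R)$.
\end{proposition}

\begin{proof}
Since $D\HH_\xi(a)=2\langle w_\xi,a\rangle$, Proposition~\ref{P:key} shows that $\F$ is constant along each smooth path of constant nonzero helicity. The curl operator has infinitely many eigenvalues of either sign. So the quadratic form $\HH$ has positive definite and negative definite subspaces of every finite dimension.

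Suppose that $\HH(\xi_1)=\HH(\xi_2)=h\ne0$. In a three-dimensional definite subspace of the right sign, choose $\beta$ that is $\HH$-orthogonal to $\xi_1$ and $\xi_2$ and has $\HH(\beta)=h$. The paths $\xi_j\cos t+\beta\sin t$ have helicity $h$, so $\F(\xi_1)=\F(\beta)=\F(\xi_2)$.

Now take $\HH$-orthogonal elements $e_\pm$ with $\HH(e_\pm)=\pm1$, and let $e(t)=\frac{t+1}2e_++\frac{t-1}2e_-$. Then $\HH(e(t))=t$, and $f(t)=\F(e(t))$ is a $C^1$ function. We have shown that $\F=f\circ\HH$ on the dense set $\{\HH\ne0\}$. By continuity this holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diff}]
Apply Proposition~\ref{P:int} to the functional $[\alpha]\mapsto\F(d\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The restriction of $\F$ to $\Xe$ is a weakly regular invariant. By Proposition~\ref{P:upgrade} and Theorem~\ref{T:diff} it equals $f\circ\HH$ with $f\in C^1(\R)$. The identity extends to $\Xe^k$, since $\Xe$ is dense in it and both sides are continuous.
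\end{proof}

\section{The kernel of a diffeomorphism invariant}\label{S:kernel}

In this section we prove Proposition~\ref{P:key}. Let $\F$ be a $C^1$ functional on $\A$ invariant under $\Diff_0(M)$. Differentiating the invariance with respect to the diffeomorphism and with respect to $\xi$ gives
\begin{align}
\langle Z_\xi,i_v\omega_\xi\rangle&=0&&\text{for all smooth fields }v,\label{eq:E1}\\
\langle Z_{\phi^*\xi},\phi^*a\rangle&=\langle Z_\xi,a\rangle&&\text{for all }\phi\in\Diff_0(M).\label{eq:E2}
\end{align}

We first show that $Z_\xi$ cannot concentrate on a surface. The idea is to thicken the surface into a slab by a limit of diffeomorphisms. The concentrated part can then be placed at any height in the slab, while the limit does not depend on that height.

\begin{lemma}\label{L:surface}
Let $\xi\in\A$, $c\in\R$ and $b\in\Omega^1(M)$, and define a distribution $G$ by $G(h)=\langle Z_\xi-c\,w_\xi,h\,b\rangle$. Let $S$ be a smooth surface which is a closed submanifold of an open set $W\subset M$. If $G$ vanishes on $W\setminus S$, then it vanishes on $W$.
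\end{lemma}

\begin{proof}
The claim is local. Take a chart $(-4,4)^3\subset W$ with coordinates $(x,y,z)$ in which $S=\{z=0\}$. It suffices to show that $G(h)=0$ for $h\in C_c^\infty((-1,1)^3)$.

Choose $\beta\in C_c^\infty((-4,4)^2)$ with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]^2$. Choose smooth functions $\zeta,\zeta_+,\zeta_-$ of $z$, all equal to $z$ for $|z|\ge3$, such that
$$
\zeta'\ge0,\qquad \zeta=0\ \text{ on }[-1,1],\qquad \zeta_\pm'>0,\qquad \zeta_\pm(\pm\tfrac12)=0 .
$$
For $0\le s\le1$ define maps of $M$, equal to the identity outside the chart, by
$$
\phi_s^\pm(x,y,z)=\Big(x,\;y,\;\big(1-\beta(x,y)\big)z+\beta(x,y)\big((1-s)\zeta(z)+s\,\zeta_\pm(z)\big)\Big).
$$
For $s>0$ they belong to $\Diff_0(M)$, and $\phi_s^\pm$ maps the square $[-1,1]^2\times\{\pm\frac12\}$ onto $[-1,1]^2\times\{0\}$. As $s\to0$, both families converge smoothly to the same map $\pi=\phi_0^+=\phi_0^-$.

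Let $\chi\in C^\infty(M)$ equal $1$ near $[-1,1]^2\times\{\frac12\}$ and $0$ near $[-1,1]^2\times\{-\frac12\}$. For $s>0$ put $h_s^\pm=h\cdot\big(\chi\circ(\phi_s^\pm)^{-1}\big)$. The supports of $h_s^+-h$ and $h_s^-$ are disjoint from $S$, so
$$
G(h_s^+)=G(h),\qquad G(h_s^-)=0 .
$$
On the other hand, \eqref{eq:E2} holds for $w_\xi$ as well as for $Z_\xi$. With $\xi_s^\pm=(\phi_s^\pm)^*\xi$, joint continuity gives
$$
G(h_s^\pm)=\big\langle Z_{\xi_s^\pm}-c\,w_{\xi_s^\pm},\;\chi\,(\phi_s^\pm)^*(hb)\big\rangle\;\longrightarrow\;\big\langle Z_{\pi^*\xi}-c\,w_{\pi^*\xi},\;\chi\,\pi^*(hb)\big\rangle
$$
as $s\to0$. The limit is the same for both signs, so $G(h)=0$.
\end{proof}

Next we show that $\F$ is unchanged when vortex lines are reconnected within the level surfaces of a coordinate.

\begin{lemma}\label{L:reconnect}
Let $W$ be an open subset of a chart with coordinates $(x,y,z)$. Suppose that $\omega_\xi=dx\wedge dY$ on $W$, where $Y\in C^\infty(W)$ is arbitrary. Then $\F(\xi+h\,dx)=\F(\xi)$ for every $h\in C_c^\infty(W)$.
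\end{lemma}

\begin{proof}
The $2$-form of $\xi+t\,h\,dx$ equals $dx\wedge d(Y-th)$ on $W$, so the hypothesis holds along this whole segment. It is therefore enough to prove that $\langle Z_\xi,h\,dx\rangle=0$.

Let $\rho\in C_c^\infty(W)$ equal $1$ on an open set $W'\supset\supp h$, and put $\xi_\varepsilon=\xi+\varepsilon\rho z\,dx$. On $W'$ we have
$$
\omega_{\xi_\varepsilon}=dx\wedge d(Y-\varepsilon z),\qquad i_{\partial_z}\omega_{\xi_\varepsilon}=-(\partial_zY-\varepsilon)\,dx .
$$
If $\varepsilon$ is a regular value of $\partial_zY$, then $S=W'\cap\{\partial_zY=\varepsilon\}$ is a smooth surface, possibly empty. For $\chi\in C_c^\infty(W'\setminus S)$ the form $\chi\,dx$ equals $i_v\omega_{\xi_\varepsilon}$ for a smooth field $v$. So $\langle Z_{\xi_\varepsilon},\chi\,dx\rangle=0$ by \eqref{eq:E1}. Lemma~\ref{L:surface}, with $c=0$ and $b=\rho\,dx$, now gives $\langle Z_{\xi_\varepsilon},h\,dx\rangle=0$. By Sard's theorem we can let $\varepsilon\to0$ through regular values.
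\end{proof}

We use this freedom to close a piece of a vortex tube into a ring.

\begin{lemma}\label{L:ring}
If $w_\xi(p)\ne0$, there is a constant $c$ such that $Z_\xi=c\,w_\xi$ near $p$.
\end{lemma}

\begin{proof}
Take a flow box $W$ with coordinates $(x,y,z)$, centred at $p$, in which $\omega_\xi=dx\wedge dy$. Inside the box, draw a smooth simple closed curve in the $(y,z)$-plane that coincides with the $z$-axis near the origin. Let $Y(y,z)$ be the signed Euclidean distance to this curve, with the sign chosen so that $Y=y$ near the origin. For small $\varepsilon$, the set $V=\{|x|<\varepsilon,\ |Y|<\varepsilon\}$ is a solid torus with coordinates
$$
(x,Y,\theta)\in(-\varepsilon,\varepsilon)^2\times S^1 .
$$
Let $\kappa$ be a cutoff equal to $1$ on $V$ and supported in a slightly larger solid torus in $W$. Put $h=\kappa\,(y-Y)$ and $\xi'=\xi+h\,dx$. Then $\omega_{\xi'}=dx\wedge dY$ on $V$, and $h$ vanishes on an open neighbourhood $R\subset V$ of $p$.

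Let $a$ be a $1$-form with compact support in $R$. Then $\omega_{\xi+a}=dx\wedge dy$ on the open set $W\setminus\supp a$, which contains $\supp h$. Lemma~\ref{L:reconnect} gives $\F(\xi'+a)=\F(\xi+a)$. Hence $Z_{\xi'}=Z_\xi$ on $R$. Since also $w_{\xi'}=w_\xi$ on $R$, it remains to prove that $Z_{\xi'}=c\,w_{\xi'}$ on $V$.

Let $\chi\in C_c^\infty(V)$. By \eqref{eq:E1}, $Z_{\xi'}$ annihilates $\chi\,dx$ and $\chi\,dY$. So it is determined on $V$ by the distribution $G(\chi)=\langle Z_{\xi'},\chi\,d\theta\rangle$, and
$$
G(\partial_\theta\chi)=\langle Z_{\xi'},d\chi\rangle=0 .
$$
For $H\in C_c^\infty((-\varepsilon,\varepsilon)^2)$, consider the field $v=(\partial_YH)\,\partial_x-(\partial_xH)\,\partial_Y$ on $V$, extended by zero. The form $i_v\omega_{\xi'}=dH$ is exact on $M$, so the flow $\phi_t$ of $v$ fixes $\xi'$. It also preserves $\theta$. Thus \eqref{eq:E2} yields $G(\chi\circ\phi_t)=G(\chi)$, whence $G(d\chi(v))=0$. Taking $H=Y$ or $H=-x$ near the projection of $\supp\chi$, we obtain
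$$
G(\partial_x\chi)=G(\partial_Y\chi)=0 .
$$
All partial derivatives of $G$ vanish, so $G(\chi)=c\int_V\chi\,d\theta\wedge dx\wedge dY$ for a constant $c$. This says that $Z_{\xi'}=c\,w_{\xi'}$ on $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Exact fields can take any value at a given point. By parametric transversality, the $\xi$ for which $w_\xi$ has only nondegenerate zeros therefore form an open dense subset of $\A$. For such $\xi$ the zeros are finite in number and their complement is connected. By Lemma~\ref{L:ring}, there is a single constant $c(\xi)$ for which $Z_\xi-c(\xi)w_\xi$ is supported at the zeros. Each zero lies on a small surface, so Lemma~\ref{L:surface} shows that $Z_\xi=c(\xi)w_\xi$ on all of $M$.

For a general $\xi$ with $w_\xi\not\equiv0$, take a sequence $\xi_n\to\xi$ of elements as above, and a $1$-form $a_0$ with $\langle w_\xi,a_0\rangle\ne0$. The numbers $c(\xi_n)=\langle Z_{\xi_n},a_0\rangle/\langle w_{\xi_n},a_0\rangle$ converge, and the identity passes to the limit.
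\end{proof}

\section{First integrals of generic fields}\label{S:generic}

This section, which is independent of the previous two, proves Theorem~\ref{T:generic}. In the next two lemmas, $w\in\X$ has finitely many zeros, $\varphi_t$ is its flow, and $\omega=i_w\mu$. Furthermore, $J$ is a nonconstant $C^1$ first integral of $w$, and we assume that \emph{the open invariant set $U=\{dJ\ne0\}$ contains no periodic orbit}.

A priori $J$ need not have any regular value in its range. Nevertheless it has a regular invariant torus.

\begin{lemma}\label{L:torus}
Some level set of $J|_U$ has a compact component $T$ that is an invariant $C^1$ torus without zeros of $w$. Moreover, there is a primitive class in $H^1(T,\ZZ)$ whose integrals over orbit segments in $T$ tend to $+\infty$, uniformly, as their duration grows.
\end{lemma}

\begin{proof}
The function $J$ takes finitely many values at the zeros of $w$, and it is an open map on $U$. By the Poincar\'e recurrence theorem, there is a forward recurrent point $p\in U$ such that the compact set $X=J^{-1}(J(p))$ contains no zero of $w$. The set $L=X\cap U$ is an invariant $C^1$ surface, a priori not compact. On $L$ consider the continuous $1$-form
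$$
\eta=(i_n\omega)|_L,\qquad n=\nabla J/|\nabla J|^2 .
$$
In a flow box, where $\omega=dx\wedge dy$ and $J=J(x,y)$, it is the pullback of a $1$-form on a level curve of $J$ in the $(x,y)$-plane. So $\eta$ is locally exact, and its integral over an arc does not change when the arc slides along orbits. Its kernel is spanned by $w$. Its norm $|w|/|\nabla J|$ is bounded below on $L$ by a positive constant.

\emph{Step 1: returns are translations of a fixed arc.} For $q\in X$, let $D_q(\rho)$ be the geodesic disc of radius $\rho$ orthogonal to $w(q)$. By compactness there are $\rho>\rho'>0$ such that the discs $D_q(\rho)$ are embedded and uniformly transverse to $w$, and such that for $0\le t\le1$ the holonomy along the orbit of $q$ maps $D_q(\rho')$ into $D_{\varphi_t(q)}(\rho)$.

By the lower bound on $|\eta|$, an arc in $L\cap D_q(\rho)$ has length at most $C\int|\eta|$, with $C$ independent of $q$. So an arc in $L\cap D_q(\rho)$ that passes through $q$ and has $\int|\eta|<\rho'/C$ lies in $D_q(\rho')$. Its holonomy image has the same value of $\int|\eta|$. By induction, the holonomy is defined on such an arc for all $t\ge0$, and the images have length at most $C\int|\eta|$.

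Near $p$, the set $X\cap D_p(\rho)$ is a single arc $\sigma(s)$, which we parametrize so that $\sigma(0)=p$ and $\sigma^*\eta=ds$. Fix a small $\varepsilon>0$. Suppose that $\varphi_t(p)=\sigma(u)$ with $t>0$ and $|u|\le\varepsilon$. The holonomy image of $\sigma([-\varepsilon,\varepsilon])$ at time $t$ passes through $\sigma(u)$ and has length at most $2C\varepsilon$. If $\varepsilon$ is small enough, independently of $t$, it lies in a fixed flow box around $p$ and can be slid onto $\sigma$. Since $\eta$ is preserved, we get a continuous function $\tau$ with $\tau(0)=t$ and
\begin{equation}\label{eq:return}
\varphi_{\tau(s)}(\sigma(s))=\sigma(s+u),\qquad |s|\le\varepsilon .
\end{equation}
There are no periodic orbits in $U$, so $u\ne0$. Thus $\tau$ never vanishes, and $\tau>0$.

\emph{Step 2: compactness.} By recurrence there are two such returns, at times $t_1<t_2$, with $0<|u_2|<|u_1|<\varepsilon/4$. Replacing $J$ by $-J$ if necessary, we may assume $u_1>0$. The difference $\tau_2-\tau_1$ of the corresponding functions in \eqref{eq:return} is positive at $0$. It never vanishes, because $u_1\ne u_2$. Put $r_1=u_1>0$ and $r_2=u_1-u_2>0$. We conclude that the flow carries, in positive and continuously varying times,
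$$
\sigma(s)\ \text{ to }\ \sigma(s+r_1)\quad\text{for }s\in[-r_2,0],\qquad\quad \sigma(s)\ \text{ to }\ \sigma(s-r_2)\quad\text{for }s\in[0,r_1].
$$
On $[-r_2,r_1)$ these two rules define a rotation of a circle of length $r_1+r_2$. It has no periodic points, so $r_1/r_2$ is irrational.

Let $T$ be the union of the orbits through $\sigma([-r_2,r_1])$. The endpoints of this arc lie on the orbit of $p$. So $T$ is also the union of the orbits through the open arc, and is therefore connected and open in $L$. The rotation is a bijection, so each orbit in $T$ is a concatenation of segments from the two compact families above. Hence $T$ is compact, and it is a component of $L$. It is an orientable closed surface with a nonvanishing tangent field, so it is a torus.

\emph{Step 3: the cohomology class.} Closing up the segments of the two families by arcs of $\sigma$ gives two classes $\gamma_1,\gamma_2\in H_1(T,\ZZ)$. The periods of $\eta$ on them are $-r_1$ and $r_2$. These are rationally independent, so $\gamma_1$ and $\gamma_2$ are linearly independent. Choose a primitive integral class that is positive on both. Up to pieces of bounded length, an orbit segment represents $n_1\gamma_1+n_2\gamma_2$ with $n_1,n_2\ge0$, and $n_1+n_2$ tends to infinity uniformly with the duration. This proves the last claim.
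\end{proof}

To create a periodic orbit we use Franks' extension of the Poincar\'e--Birkhoff theorem \cite[Corollary 2.4]{Fr}, in the following form. \emph{Let $P$ be an area-preserving homeomorphism of a closed annulus, isotopic to the identity. If two points have different rotation numbers for some lift of $P$, then $P$ has a periodic point.}

\begin{lemma}\label{L:closing}
There are a compact set $Q\subset U$ and a $1$-form $a$ such that, for all but at most one $\delta\in\R$, the field $w_\delta$ defined by $i_{w_\delta}\mu=\omega+\delta\,da$ has a periodic orbit in $Q$.
\end{lemma}

\begin{proof}
The torus $T$ has an open neighbourhood $N\subset U$ that is $C^1$-diffeomorphic to $T\times I$, where $I$ is an interval and $J$ is the second coordinate. All the tori $T_s=T\times\{s\}$ are invariant. Take smooth closed $1$-forms $\theta_1,\theta_2$ on $N$ that represent a basis of $H^1(N,\ZZ)$, with $\theta_2$ in the class given by Lemma~\ref{L:torus}. Replace $\theta_2$ by $\frac1t\int_0^t\varphi_s^*\theta_2\,ds$ with $t$ large. Then $\theta_2(w)>0$ on $T$, and after shrinking $I$ this holds on $N$. Write $\theta_j=d\vartheta_j$ with $\vartheta_j:N\to\R/\ZZ$.

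Fix $s_0<s_1$ in $I$ and let $Q=T\times[s_0,s_1]$. Choose $\chi\in C_c^\infty(N)$ equal to $0$ near $T_{s_0}$ and to $1$ near $T_{s_1}$, and set $a=\chi\,\theta_2$. With $\omega_\delta=\omega+\delta\,d\chi\wedge\theta_2$, we have $w_\delta=w$ near $\partial Q$. Also $\theta_2\wedge\omega_\delta=\theta_2\wedge\omega$, so $\theta_2(w_\delta)=\theta_2(w)>0$.

The map $(J,\vartheta_2)$ is a submersion, and its fibres in $Q$ are circles because $[\theta_2]$ is primitive. Thus $A=Q\cap\vartheta_2^{-1}(0)$ is a closed annulus, and it is a global cross-section for $w_\delta$ in $Q$. The return map $P_\delta$ preserves the area form $\omega_\delta|_A=\omega|_A$ and each boundary circle. In particular it is isotopic to the identity.

Let $\Delta_\delta(q)$ be the integral of $\theta_1$ along the orbit segment from $q\in A$ to $P_\delta(q)$. The map $\vartheta_1$ has degree $\pm1$ on the boundary circles of $A$. So the Birkhoff averages of $\Delta_\delta$ are the rotation numbers of a lift of $P_\delta$. On $\partial A$ they do not depend on $\delta$. However, by Fubini's and Stokes' theorems,
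$$
\int_A\Delta_\delta\,|\omega|=\int_Q\theta_1\wedge\omega_\delta=\int_Q\theta_1\wedge\omega\;\pm\;\delta\int_{T_{s_1}}\theta_1\wedge\theta_2=\int_Q\theta_1\wedge\omega\;\pm\;\delta .
$$
So for all but one $\delta$, the mean of $\Delta_\delta$ differs from the rotation number on $A\cap T_{s_0}$. By the ergodic theorem, some point then has a rotation number different from that of this circle. Franks' theorem gives a periodic point of $P_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:generic}]
Call a periodic orbit nondegenerate if its linearized return map $P\in\mathrm{SL}(2,\R)$ has trace different from $2$. Such orbits persist under perturbation. Let $\{B_n\}$ be a countable base of the topology of $M$. Let $\mathcal O_n\subset\X_\ell$ be the open set of fields that have a nondegenerate periodic orbit meeting $B_n$.

We claim that a field with any periodic orbit meeting $B_n$ lies in $\overline{\mathcal O_n}$. Take a flow box with $\omega=dx\wedge dy$ that the orbit meets only along the $z$-axis. Add to $\omega$ the form $t\,d\big(H(x,y)\,b(z)\,dz\big)$, where $H$ and $b$ have compact support, $H=(x^2+y^2)/2$ near the origin, and $\int b=1$. The orbit survives, and $P$ is multiplied by a rotation through the angle $\pm t$. The new trace is a linear combination of $\cos t$ and $\sin t$, so it differs from $2$ for small $t\ne0$. This proves the claim.

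Let $\mathcal R\subset\X_\ell$ consist of the fields that have only nondegenerate zeros and lie on none of the boundaries $\partial\mathcal O_n$. This set is residual. Suppose that $w\in\mathcal R$ has a nonconstant $C^1$ first integral $J$, and let $U=\{dJ\ne0\}$. A periodic orbit in $U$ is degenerate, since $dJ$ is a nonzero covector fixed by $P$. So $w\notin\mathcal O_n$ whenever $B_n\subset U$. By the definition of $\mathcal R$,
\begin{equation}\label{eq:far}
w\notin\overline{\mathcal O_n}\quad\text{whenever }B_n\subset U .
\end{equation}
By the claim, $w$ has no periodic orbit in $U$, and Lemma~\ref{L:closing} applies. Cover $Q$ by finitely many sets $B_n\subset U$. For all small $\delta\ne0$, the field $w_\delta\in\X_\ell$ lies in the union of the corresponding closed sets $\overline{\mathcal O_n}$. Letting $\delta\to0$ contradicts \eqref{eq:far}.
\end{proof}

\section{Adjoint and coadjoint invariants}\label{S:cor}

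\subsection{The coadjoint action and proof of Corollary~\ref{C:coad}}

The coadjoint action of $\SDiff_0(M)$ on $\X^*$ is the action by pullback. By Propositions~\ref{P:upgrade} and~\ref{P:int}, a weakly regular Casimir is a $C^1$ function of $\HH$. Conversely, for $\F=f\circ\HH$ the field $Z_\xi=2f'(\HH(\xi))\,w_\xi$ is parallel to $w_\xi$, so $\F$ is weakly regular. \qed

\begin{remark}
The corollary applies to every $C^1$ Casimir whose variational derivative with respect to the velocity is a continuous vector field. As observed in \cite{KPY}, the cohomology class of a \emph{closed} $1$-form is also a coadjoint invariant. No weakly regular Casimir detects it, since all closed forms have zero helicity.
\end{remark}

\subsection{The adjoint action and proof of Corollary~\ref{C:ad}}

Functions of $\lambda$ are invariant and have $Z=0$ on each $\X_\ell$. Conversely, let $\F$ be a weakly regular invariant on $\X$, and let $\ell\ne0$. By Propositions~\ref{P:upgrade} and~\ref{P:key}, $Z_\xi=c(\xi)w_\xi$ for all $\xi\in\X_\ell$. Poincar\'e duality provides a closed $1$-form $a$ with $\langle w_\xi,a\rangle\ne0$. In case (b) we have $\xi+ta=\xi$ for closed $a$, so $\langle Z_\xi,a\rangle=0$. Hence $c(\xi)=0$, and $\F$ is constant on $\X_\ell$.

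Since $H_1(M,\R)\ne0$, there is a non-exact field $u\in\X$. For $w_1,w_2\in\Xe$ and $t\ne0$ we get $\F(w_1+tu)=\F(w_2+tu)$. Letting $t\to0$ shows that $\F$ is constant on $\Xe$ too. So $\F=f\circ\lambda$, where $f$ is the composition of $\F$ with a linear right inverse of $\lambda$, and is therefore $C^1$. \qed

\medskip
In particular, when $H_1(M,\R)\neq0$ the helicity has no weakly regular invariant extension from $\Xe$ to $\X$.

\section{The role of the regularity hypothesis}\label{S:sharp}

By Theorem~\ref{T:diff}, uniqueness can fail only through the distribution $J$ of Proposition~\ref{P:J}. Formula \eqref{eq:inf} shows that $J$ measures the response of $\F$ to compressions of the fluid. Invariants localized at the zeros of a field, suggested in \cite[Section I.9]{AK} and used in \cite{CCT}, show that some condition on $J$ is needed.

\begin{proposition}\label{P:example}
There is a $C^1$ functional on $\Xe$, invariant under all volume-preserving diffeomorphisms, which is not a function of the helicity and for which every $J_w$ is a finite combination of Dirac masses.
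\end{proposition}

\begin{proof}
For a zero $p$ of $w$, let $d_p$ be the determinant of the linearization of $w$ at $p$. Take $\psi\in C_c^\infty((1,3))$ with $\psi\ge0$ and $\psi(2)=1$, and define the invariant
$$
\mathcal E(w)=\sum_{w(p)=0}\psi(d_p).
$$
The zeros of a field $w_0$ with $d_p\ge1$ form a compact discrete set, so they are finite in number. For $w$ near $w_0$, only their continuations contribute to $\mathcal E(w)$. By the implicit function theorem, $\mathcal E$ is $C^1$.

Take an exact field supported in a ball and equal to $-x\partial_x-y\partial_y+2z\partial_z$ near its centre, in volume-preserving coordinates. Add a field of the opposite helicity supported in a disjoint ball. The sum $w$ has $\HH(w)=0=\HH(0)$, while $\mathcal E(w)\ge1$ and $\mathcal E(0)=0$.

Finally, if $\phi^*\mu=j\mu$, the field associated with $\phi^*i_w\mu$ is $j\,\phi^*w$, so the determinants are multiplied by $j^3$. Hence the derivative in \eqref{eq:inf} equals $3\sum_p d_p\psi'(d_p)\Div v(p)$, and $J_w=-3\sum_pd_p\psi'(d_p)\,\delta_p$.
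\end{proof}

In the $C^1$ topology, the theorem of Bessa used in \cite{EPT,Ku16} can take the place of Theorem~\ref{T:generic}. Combined with Theorem~\ref{T:main}, it allows kernels that are merely continuous.

\begin{proposition}\label{P:k1}
Let $\F$ be a $C^1$ functional on $\Xe^1$ invariant under $\SDiff_0(M)$, whose kernel $K$ is a continuous map from $\Xe^1$ to the space of $C^0$ vector fields. Then $\F$ is a $C^1$ function of the helicity.
\end{proposition}

\begin{proof}
Let $\kappa=K(w)^\flat$, and let $\varphi_t$ be the flow of $w$. For smooth $w$, Proposition~\ref{P:J} reads $i_w\,d\kappa=dJ_w$, with $J_w$ invariant under $\varphi_t$. Cartan's formula gives
$$
\varphi_1^*\kappa-\kappa=d\Big(J_w+\int_0^1\kappa(w)\circ\varphi_t\,dt\Big).
$$
The left side is a $C^0$ form that depends continuously on $w\in\Xe^1$. By density it is exact for all $w\in\Xe^1$; let $\Psi_w$ be its primitive with zero mean. Then $\Psi_w-\int_0^1\kappa(w)\circ\varphi_t\,dt$ is a continuous function on $M$ that depends continuously on $w\in\Xe^1$. For smooth $w$ it equals $J_w$ up to a constant. By density again, it is a first integral of $w$ for every $w\in\Xe^1$.

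Fields with a dense orbit are dense in $\Xe^1$, by \cite{Be} and its adaptation to exact fields in \cite{EPT}. So this first integral is constant for all $w$. Hence $\curl K(w)\times w=0$ for smooth $w$, and Theorem~\ref{T:main} applies.
\end{proof}

For $k\ge2$ we do not know whether uniqueness holds when $J_w$ is only continuous, or only integrable. In the smooth topology a different argument would be needed. Cantor families of KAM tori persist under $C^\infty$-small perturbations (see \cite{KKP}), and a devil's staircase built on such a family is a nonconstant continuous first integral. So Theorem~\ref{T:generic} does not extend to continuous functions.

\end{document}
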